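\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{subsection}
\swapnumbers
\newtheorem{defn}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}

\newcommand\RR{\mathbb R}
\newcommand\Ff{\mathcal F}
\newcommand\Oo{\mathcal O}
\newcommand\Pp{\mathcal P}
\newcommand\Tp{\mathsf T}
\newcommand{\wick}[1]{\langle #1\rangle}
\newcommand{\define}[1]{\textbf{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\title{Schr\"odinger's equation for the Feynman diagram expansion, by differentiation along the classical path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Johnson-Freyd's theorem that, for quantum mechanics on $\RR^n$ with smooth electric and magnetic potentials, the Feynman diagram expansion around a nondegenerate classical path solves Schr\"odinger's equation to all orders in $\hbar$. We differentiate in time along the classical path instead of at a fixed endpoint. The vertices are then constant, and the derivative of the Green's function is a sum of squares of Jacobi fields. Both sides of the equation reduce to the same Gaussian expectation, and no cancellations among diagrams have to be tracked.

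\noindent\emph{Key words:} Feynman diagrams, Schr\"odinger's equation, Jacobi fields, Hadamard's formula \\
\emph{MSC2020:} 81T18, 81S40, 81Q20
\end{abstract}

\section{Introduction}

Our purpose is to give a short, self-contained proof that the diagrammatic expansion of Feynman's path integral solves Schr\"odinger's equation. Fix smooth potentials $B:\RR^n\to\RR^n$ and $C:\RR^n\to\RR$. The Lagrangian and the Schr\"odinger operator are:
\[
 L(q,v)=\tfrac12|v|^2+B(q)\cdot v-C(q),\qquad
 \hat H=\frac12\sum_{j=1}^n\Bigl(i\hbar\frac{\partial}{\partial q^j}+B_j(q)\Bigr)^2+C(q).
\]
To a nondegenerate classical path $\gamma$ running from $q_0$ to $q_1$ in time $t$, the Feynman rules assign a formal expression $U_\gamma(t,q_0,q_1)$. The claim is that $i\hbar\,\partial_tU_\gamma=\hat HU_\gamma$, with $\hat H$ acting on $q_1$.

The expansion goes back to DeWitt-Morette \cite{DWM}. The claim is the main theorem of Johnson-Freyd \cite{JF}, whose proof is the only one we know. That proof differentiates in $t$ with $q_1$ fixed, which moves the whole path. It therefore needs the $t$-derivatives of the vertices, the Jacobi fields, the mixed Hessian of the action and its inverse, the Green's function, and the determinant. It ends by matching several sums of connected diagrams. More recently, Feldbrugge \cite{Feld} has described the coefficients, for $B=0$, both by diagrams and by the WKB transport equations. There the two descriptions are linked by a path-integral argument rather than by a proof about diagrams.

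We avoid these calculations by making two changes. First, we increase $t$ by prolonging $\gamma$. The vertices stay fixed, and the Green's function changes by $\sum_j\phi_j\otimes\phi_j$, where $\phi_j=\partial\gamma/\partial q_1^j$. Second, we keep the sum of all diagrams in the closed form $\wick{e^{-W}}$, where $W$ is the interaction and the bracket is Wick's rule. A single formula for differentiating the bracket, used twice, then computes the Laplacian. The time derivative and the Laplacian both give $\frac12\sum_j\wick{d_{\phi_j}^2e^{-W}}$, where $d_{\phi_j}$ is the derivative in the direction $\phi_j$, and this is the theorem.

Section~\ref{statements} contains the definitions, the theorem, and two lemmas. The lemmas are proved in Section~\ref{lemmas} and the theorem in Section~\ref{mainproof}. We do not discuss the limit $t\to0$, which is a separate result of \cite{JF}.

\subsection{Acknowledgements}

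The individual ingredients are known, and our contribution is the shorter route through them. The Green's function and the $q_1$-derivatives in Section~\ref{wickproof} appear in \cite{JF}, and we rederive them. The derivative of the determinant is a form of the Gelfand--Yaglom formula \cite{GY}. Equation~\eqref{hadamard} is Hadamard's variational formula \cite{Had} on an interval; Doplicher \cite{Dop} used his formula to obtain a Schr\"odinger equation for the free field. The step from \eqref{hadamard} to \eqref{time} is the one behind Polchinski's equation \cite{Pol}, and the reduction to \eqref{transport} is standard in WKB theory \cite{MF}. The operator $\nabla_j-\kappa^{-1}d_{\phi_j}$ implicit in Section~\ref{space} is analogous to the Grothendieck connections used to express background independence, as in \cite{MW}.

\section{Statements of the definitions and results}\label{statements}

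\subsection{Preliminaries}

A \define{path} is a continuous, piecewise smooth map $\xi:[0,t]\to\RR^n$, and it is a \define{based loop} if it vanishes at both ends. We write $\bar\xi=(\xi,\dot\xi)$, a column vector in $\RR^{2n}$. A path $\gamma$ is \define{classical} if it solves the Euler--Lagrange equation of the action $A(\xi)=\int_0^tL(\bar\xi)\,d\tau$. The derivatives of $A$ at $\gamma$ are
\[
 A^{(k)}(\xi_1,\dots,\xi_k)=\int_0^tL^{(k)}(\bar\gamma)(\bar\xi_1,\dots,\bar\xi_k)\,d\tau,
\]
and we put $Q=A^{(2)}$. A \define{Jacobi field} is a solution of the Euler--Lagrange equation linearized at $\gamma$. We call $\gamma$ \define{nondegenerate} if no nonzero Jacobi field is a based loop.

Let $J$ be the $n\times n$ matrix of Jacobi fields with $J(0)=0$ and $\dot J(0)=I$. It is the derivative of $\gamma$ with respect to the initial velocity, and nondegeneracy says that $J(t)$ is invertible. By the inverse function theorem, a nondegenerate $\gamma$ belongs to a locally unique smooth family of such paths, parameterized by the boundary values $(t,q_0,q_1)$ in an open set $\Oo$. We use $\gamma$ for the family as well, and abbreviate $\partial_j=\partial/\partial q_1^j$. The matrices $Y=\partial\gamma/\partial q_0$ and $\phi=\partial\gamma/\partial q_1$ have Jacobi fields $Y_k$ and $\phi_k$ as their columns, and:
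\[
 Y(0)=\phi(t)=I,\qquad Y(t)=\phi(0)=0,\qquad \phi(\tau)=J(\tau)J(t)^{-1}.
\]

Set $S=A(\gamma)$ and $v=\dot\gamma(t)$. The first variation of the action gives:
\begin{equation}\label{HJ}
 \frac{\partial S}{\partial q_0}=-\dot\gamma(0)-B(q_0),\qquad
 \frac{\partial S}{\partial q_1}=v+B(q_1),\qquad
 \frac{\partial S}{\partial t}=-\tfrac12|v|^2-C(q_1).
\end{equation}
Hence the matrix $N_{kl}=-\partial^2S/\partial q_0^k\partial q_1^l$ is $N=\dot\phi(0)=J(t)^{-1}$. We put $\rho=|\det N|$.

Let $\Theta$ be the step function, with $\Theta(0)=\frac12$. The \define{Green's function} is:
\begin{equation}\label{G}
 G(\sigma,\tau)=\Theta(\sigma-\tau)\,Y(\sigma)J(\tau)^\Tp+\Theta(\tau-\sigma)\,J(\sigma)Y(\tau)^\Tp.
\end{equation}
Substituting $J=\phi N^{-1}$ gives the formula in \cite{JF}. Let $K(\sigma,\tau)$ be the $2n\times2n$ matrix obtained by putting $\bar Y,\bar J$ in place of $Y,J$ in \eqref{G}. Let $\Pi$ be the projection of $\RR^{2n}$ onto its last $n$ coordinates, and define:
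\[
 \bar G(\sigma,\tau)=K(\sigma,\tau)+\delta(\sigma-\tau)\,\Pi.
\]
Note that $\bar G(\sigma,\tau)=\bar G(\tau,\sigma)^\Tp$. We also write $\bar G$ for the integral operator with this kernel.

\begin{lemma}\label{green}
(i) At all times, $YJ^\Tp=JY^\Tp$ and $\dot JY^\Tp-\dot YJ^\Tp=I$. Consequently $G$ is continuous, and the four blocks of $\bar G$ are the distributions $G$, $\partial_\tau G$, $\partial_\sigma G$ and $\partial_\sigma\partial_\tau G$.

(ii) For each smooth $u:[0,t]\to\RR^{2n}$ there is a unique smooth based loop $\eta$ such that
\begin{equation}\label{weak}
 Q(\eta,\zeta)=\int_0^tu\cdot\bar\zeta\,d\tau\qquad\text{for all based loops }\zeta.
\end{equation}
It satisfies $\bar\eta=\bar Gu$.
\end{lemma}

\subsection{Feynman diagrams and the main result}\label{diagrams}

\begin{defn}
A \define{marked Feynman diagram} $\Gamma$ is a finite graph whose vertices have valence at least three, with at most one marked half-edge at each vertex. Self-loops and parallel edges may occur. Automorphisms are permutations of the half-edges that preserve vertices, edges and markings. We write $\chi(\Gamma)$ for the Euler characteristic and $\lambda(\Gamma)$ for the first Betti number.

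To compute the \define{value} $\Ff_\gamma(\Gamma)$, give each vertex a time and each half-edge an index. A vertex with time $\tau$ and indices $i_1,\dots,i_k$ contributes
\[
 C_{,i_1\cdots i_k}-\sum_l\dot\gamma^l(\tau)\,B_{l,i_1\cdots i_k}\quad\text{if it is unmarked},\qquad
 -B_{i_1,i_2\cdots i_k}\quad\text{if $i_1$ is marked},
\]
where indices after a comma denote partial derivatives at $\gamma(\tau)$. An edge contributes $G^{ij}(\sigma,\tau)$, differentiated in the time of each marked end; this is an entry of $\bar G$. Multiply the contributions, sum over the indices, and integrate the times over $[0,t]$.
\end{defn}

A $\delta$-function can occur only on an edge with both ends marked. Such edges join disjoint pairs of distinct vertices, and each $\delta$-function simply identifies the two times. What remains is a product of smooth functions and entries of $K$, evaluated with $\Theta(0)=\frac12$ where two times are identical. It extends smoothly from the interior to the boundary of each simplex $0\le\tau_1\le\dots\le\tau_m\le t$. So $\Ff_\gamma(\Gamma)$ is a smooth function on $\Oo$, and we may differentiate under the integral sign.

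\begin{thm}[Johnson-Freyd]\label{main}
Let $\gamma$ be a family of nondegenerate classical paths with boundary values in $\Oo$. Summing over isomorphism classes of connected marked Feynman diagrams, set:
\[
 V_\gamma=-S+\frac{i\hbar}2\log\rho+\sum_{\Gamma}\frac{(i\hbar)^{\lambda(\Gamma)}\Ff_\gamma(\Gamma)}{|\Aut\Gamma|}.
\]
Then $U_\gamma=\exp(V_\gamma/i\hbar)$ satisfies $i\hbar\,\partial_tU_\gamma=\hat HU_\gamma$ on $\Oo$, where $\hat H$ acts on $q_1$. That is, after the factor $e^{-S/i\hbar}$ is cancelled, the two sides agree as formal power series in $\hbar$.
\end{thm}

The path need not minimize the action, and it may pass through conjugate points before time $t$. We have corrected three misprints in the definitions of the arXiv version of \cite{JF}: the factor $\frac12$ in $\hat H$, the sign of the $B$-term of the unmarked vertex, and a pair of interchanged indices in the linearized equation. The proof in \cite{JF} uses the corrected forms, and the companion paper \cite{JF2} has the same vertices $-A^{(k)}$ as we do.

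\subsection{Wick's rule}

A \define{local term} is an expression $\int_0^tf(\tau,\bar\xi(\tau))\,d\tau$ in an indeterminate path $\xi$, where $f$ is a polynomial in $\bar\xi$ of degree at most one in $\dot\xi$. The coefficients of $f$ are smooth functions of $\tau$ and the boundary values. We identify a local term with its integrand, and let $\Pp$ be the symmetric algebra on the real vector space of local terms. We use two kinds of derivations of $\Pp$. The derivation $\partial_j$ acts on the coefficients. For a smooth path $\eta$, the derivation $d_\eta$ differentiates each integrand with respect to $\bar\xi$ in the direction $\bar\eta(\tau)$.

In a product $F$ of monomial local terms, call each factor $\xi^i$ an \define{unmarked leg} and each factor $\dot\xi^i$ a \define{marked leg}. Define $\wick F$ by summing over all pairings of the legs, replacing each pair by the corresponding entry of $\bar G$, and integrating as in Section~\ref{diagrams}. Extend the bracket linearly.

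Let $\kappa$ be a formal variable with $\kappa^2=i\hbar$, and put:
\[
 W_k=\frac1{k!}A^{(k)}(\xi,\dots,\xi),\qquad W=\sum_{k\ge3}\kappa^{k-2}W_k,\qquad E=e^{-W}\in\Pp[[\kappa]],\qquad Z=\wick E.
\]
The usual count shows that
\begin{equation}\label{U}
 U_\gamma=e^{-S/i\hbar}\rho^{1/2}Z.
\end{equation}
Indeed, $-W_k$ is the unmarked $k$-valent vertex divided by $k!$ plus the marked one divided by $(k-1)!$. So each collection of vertices occurs in $E$ divided by the order of its symmetry group. This group acts on the pairings of the legs, with the isomorphism classes of diagrams as orbits and the groups $\Aut\Gamma$ as stabilizers. The power of $\kappa$ is $-2\chi(\Gamma)$. Thus $Z=\sum(i\hbar)^{-\chi(\Gamma)}\Ff_\gamma(\Gamma)/|\Aut\Gamma|$, summed over all diagrams including the empty one. Since values multiply over components, this is the exponential of the sum over connected diagrams, for which $-\chi=\lambda-1$.

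The next lemma says that the bracket obeys two familiar rules for Gaussian integrals: integration by parts, and differentiation under the integral sign. Define
\[
 R_j=d_{\phi_j}W_3=\tfrac12A^{(3)}(\phi_j,\xi,\xi),\qquad \nabla_jF=\partial_jF-R_jF.
\]

\begin{lemma}\label{rules}
Let $F\in\Pp$.

(i) If $u$ and $\eta$ are as in Lemma~\ref{green}(ii), then $\bigl\langle F\int_0^tu\cdot\bar\xi\,d\tau\bigr\rangle=\wick{d_\eta F}$.

(ii) $\partial_j\bigl(\rho^{1/2}\wick F\bigr)=\rho^{1/2}\wick{\nabla_jF}$.
\end{lemma}

\section{Proofs of the Lemmas}\label{lemmas}

\subsection{Proof of Lemma \ref{green}}

For a Jacobi field $\eta$, let $p_\eta=\dot\eta+B'(\gamma)\eta$, where $B'$ is the Jacobian matrix of $B$. Integration by parts gives, for any path $\zeta$:
\begin{equation}\label{parts}
 \int_a^bL^{(2)}(\bar\gamma)(\bar\eta,\bar\zeta)\,d\tau=\bigl[p_\eta\cdot\zeta\bigr]_a^b.
\end{equation}
The left side is symmetric, so $\eta\cdot p_\zeta-p_\eta\cdot\zeta$ is constant when $\zeta$ is also a Jacobi field. Evaluate this constant at $t$ for two columns of $Y$, and at $0$ for the other pairs of columns of $Y$ and $J$. The result is $\Phi^\Tp\Omega\Phi=\Omega$, where:
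\[
 \Phi=\begin{pmatrix}Y&J\\p_Y&p_J\end{pmatrix},\qquad \Omega=\begin{pmatrix}0&I\\-I&0\end{pmatrix}.
\]
Therefore also $\Phi\Omega\Phi^\Tp=\Omega$, whose first block column says that $YJ^\Tp=JY^\Tp$ and $p_JY^\Tp-p_YJ^\Tp=I$. These are the identities in (i). When we differentiate \eqref{G}, the first identity removes the $\delta$-function from the first derivatives, and the second gives it the coefficient $I$ in $\partial_\sigma\partial_\tau G$.

After an integration by parts, \eqref{weak} is an inhomogeneous Jacobi equation. As $J(t)$ is invertible, exactly one solution $\eta$ vanishes at both ends. Let $\zeta$ be the $i$th column of $G(\cdot,\sigma)$. It is a based loop, and a Jacobi field on either side of $\sigma$. By \eqref{parts}, $Q(\eta,\zeta)$ is the $i$th entry of $(p_JY^\Tp-p_YJ^\Tp)^\Tp\eta$ at $\sigma$, which is $\eta^i(\sigma)$. So \eqref{weak} gives the upper half of $\bar\eta=\bar Gu$. By (i), the lower half is its derivative.

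\subsection{Proof of Lemma \ref{rules}}\label{wickproof}

In (i), the leg of $\int u\cdot\bar\xi$ is paired with some leg of $F$. Integrating over its time replaces that leg of $F$ by the corresponding entry of $\bar Gu=\bar\eta$. The sum over the legs of $F$ is $\wick{d_\eta F}$.

For (ii), let $M(\tau)$ be the symmetric matrix of $L^{(3)}(\bar\gamma)(\bar\phi_j,\cdot,\cdot)$. Then $\Pi M\Pi=0$, and:
\[
 (\partial_jQ)(\eta,\zeta)=\int_0^t\bar\eta\cdot M\bar\zeta\,d\tau,\qquad R_j=\frac12\int_0^t\bar\xi\cdot M\bar\xi\,d\tau.
\]
Differentiating \eqref{weak} with $u$ and $\zeta$ fixed shows that $\partial_j\eta$ solves \eqref{weak} with $-M\bar\eta$ in place of $u$. Hence $\partial_j\bar G=-\bar GM\bar G$, that is:
\[
 -\partial_jK(\sigma,\tau)=\int_0^tK(\sigma,r)M(r)K(r,\tau)\,dr+\Pi M(\sigma)K(\sigma,\tau)+K(\sigma,\tau)M(\tau)\Pi.
\]
This holds pointwise off the diagonal, by continuity. It holds on the diagonal too, because each term there is the mean of its two one-sided limits.

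Now consider the pairings in $\wick{R_jF}$. Those that join the two legs of $R_j$ contribute $\wick{R_j}\wick F$. The others arise from a pairing of $F$ by inserting $R_j$ into one edge, in either of two ways. The two ways cancel the factor $\frac12$, and integrating over the time of $R_j$ replaces $\bar G$ on that edge by $\bar GM\bar G=-\partial_j\bar G$. So the product rule gives:
\begin{equation}\label{leibniz}
 \partial_j\wick F=\wick{\partial_jF}-\wick{R_jF}+\wick{R_j}\wick F.
\end{equation}

It remains to differentiate $\rho$. The derivatives of $Y_k$ and $\phi_l$ in $q_0$ and $q_1$ are based loops. On based loops $A^{(1)}$ vanishes, and by \eqref{parts} so do $Q(Y_k,\cdot)$ and $Q(\cdot,\phi_l)$. Differentiating $\partial_lS=A^{(1)}(\phi_l)$ therefore gives first $N_{kl}=-Q(Y_k,\phi_l)$ and then $\partial_jN_{kl}=-\int\bar Y_k\cdot M\bar\phi_l\,d\tau$. Since $\phi N^{-1}=J$ and $M$ is symmetric,
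\[
 \partial_j\log\rho=\tr(N^{-1}\partial_jN)=-\int_0^t\tr\bigl(\bar Y^\Tp M\bar J\bigr)\,d\tau=-\int_0^t\tr\bigl(M(\tau)K(\tau,\tau)\bigr)\,d\tau=-2\wick{R_j}.
\]
Thus the factor $\rho^{1/2}$ removes the last term of \eqref{leibniz}, which proves (ii).

\section{Proof of the Main Theorem}\label{mainproof}

Let $D=\partial_t+\sum_jv^j\partial_j$. In the local coordinates $(t,q_0,\dot\gamma(0))$, this vector field is $\partial/\partial t$: it prolongs the path without otherwise changing it. In particular, $D$ annihilates $\gamma(\tau)$ and $J(\tau)$ for fixed $\tau$. From $\rho=|\det J(t)|^{-1}$ we get:
\[
 D\log\rho=-\tr\bigl(\dot J(t)J(t)^{-1}\bigr)=-\tr\dot\phi(t)=-\sum_j\partial_jv^j.
\]
By \eqref{HJ}, moving $e^{-S/i\hbar}$ to the left past $i\hbar\partial_j+B_j$ turns that operator into $i\hbar\partial_j-v^j$. So \eqref{U} and \eqref{HJ} give, with $a=\rho^{1/2}Z$:
\[
 e^{S/i\hbar}\bigl(i\hbar\partial_t-\hat H\bigr)U_\gamma=i\hbar\Bigl(Da+\frac12\sum_j(\partial_jv^j)\,a-\frac{i\hbar}2\sum_j\partial_j^2a\Bigr).
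\]
The theorem is therefore equivalent to the transport equation:
\begin{equation}\label{transport}
 \rho^{1/2}DZ=\frac{\kappa^2}2\sum_j\partial_j^2\bigl(\rho^{1/2}Z\bigr).
\end{equation}
We compute its two sides in turn.

\subsection{The derivative along the path}

The coefficients of $E$ depend only on $\gamma$, so they are annihilated by $D$. Write the contribution of a pairing to $Z$ as a sum of integrals over simplices $0\le\tau_1\le\dots\le\tau_m\le t$. Then $D$ acts only on the upper limit $t$ and on the edges.

The upper limit contributes nothing. A vertex at time $\tau_m$ has at least two unmarked legs, so one of them is not paired with a marked leg of the same vertex. Its partner either has an earlier time or is an unmarked leg at time $\tau_m$. (If a $\delta$-function has put a second vertex at $\tau_m$, it has used up that vertex's marked leg.) In both cases the edge contributes an entry of $Y(\tau_m)\bar J(\tau_l)^\Tp$ with $l\le m$, and this vanishes at $\tau_m=t$.

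For the edges, note that $DY$ is a matrix of Jacobi fields vanishing at $0$. Differentiating $Y(t)=0$ and using Lemma~\ref{green}(i) at time $t$, we find $(DY)(t)=-\dot Y(t)=N^\Tp$. So $DY=\phi N^\Tp$. As $DJ=0$ and $JN=\phi$, both halves of \eqref{G} give the same answer:
\begin{equation}\label{hadamard}
 D\bar G(\sigma,\tau)=\bar\phi(\sigma)\bar\phi(\tau)^\Tp=\sum_j\bar\phi_j(\sigma)\bar\phi_j(\tau)^\Tp.
\end{equation}
Differentiating an edge thus substitutes $\phi_j$ for $\xi$ in an unordered pair of legs. The sum over all such pairs is the operator $\frac12d_{\phi_j}^2$, and so:
\begin{equation}\label{time}
 DZ=\frac12\sum_j\wick{d_{\phi_j}^2E}.
\end{equation}

\subsection{The derivatives at the endpoint}\label{space}

The chain rule gives $\partial_jW_k=d_{\phi_j}W_{k+1}$ for $k\ge3$, and $R_j=d_{\phi_j}W_3$ by definition. Summing, $\kappa(\partial_jW+R_j)=d_{\phi_j}W$. Equivalently:
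\begin{equation}\label{flat}
 \kappa\nabla_jE=d_{\phi_j}E.
\end{equation}

Next, $\nabla_j$ and $d_{\phi_j}$ commute inside the bracket. Indeed, with $M$ as in Section~\ref{wickproof}:
\[
 \nabla_jd_{\phi_j}F-d_{\phi_j}\nabla_jF=d_{\partial_j\phi_j}F+F\int_0^tM\bar\phi_j\cdot\bar\xi\,d\tau.
\]
Differentiating the identity $Q(\phi_j,\zeta)=0$, valid for all based loops $\zeta$, shows that the based loop $\eta=-\partial_j\phi_j$ solves \eqref{weak} with $u=M\bar\phi_j$. By Lemma~\ref{rules}(i), the right side has bracket zero.

Now apply Lemma~\ref{rules}(ii) and \eqref{flat}, twice each:
\[
 \kappa^2\partial_j^2\bigl(\rho^{1/2}\wick E\bigr)
 =\kappa\,\partial_j\bigl(\rho^{1/2}\wick{d_{\phi_j}E}\bigr)
 =\kappa\rho^{1/2}\wick{\nabla_jd_{\phi_j}E}
 =\kappa\rho^{1/2}\wick{d_{\phi_j}\nabla_jE}
 =\rho^{1/2}\wick{d_{\phi_j}^2E}.
\]
Summing over $j$ and comparing with \eqref{time}, we obtain \eqref{transport}. This proves Theorem~\ref{main}. \hfill$\Box$

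\begin{thebibliography}{99}

\bibitem{DWM} C.~DeWitt-Morette. The semiclassical expansion. \emph{Ann. Physics} 97 (1976), 367--399.

\bibitem{Dop} L.~Doplicher. Generalized Tomonaga--Schwinger equation from the Hadamard formula. arXiv:gr-qc/0405006, 2004.

\bibitem{Feld} J.~Feldbrugge. Real-time path integral resurgence: which classical path contributes? arXiv:2611.12510, 2026.

\bibitem{GY} I.~M. Gelfand and A.~M. Yaglom. Integration in functional spaces and its applications in quantum physics. \emph{J. Math. Phys.} 1 (1960), 48--69.

\bibitem{Had} J.~Hadamard. M\'emoire sur le probl\`eme d'analyse relatif \`a l'\'equilibre des plaques \'elastiques encastr\'ees. \emph{M\'em. Sav. \'Etrang.} 33 (1908).

\bibitem{JF} T.~Johnson-Freyd. Feynman-diagrammatic description of the asymptotics of the time evolution operator in quantum mechanics. \emph{Lett. Math. Phys.} 94 (2010), 123--149. arXiv:1003.1156.

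\bibitem{JF2} T.~Johnson-Freyd. The formal path integral and quantum mechanics. \emph{J. Math. Phys.} 51 (2010), 122103. arXiv:1004.4305.

\bibitem{MF} V.~P. Maslov and M.~V. Fedoriuk. \emph{Semi-Classical Approximation in Quantum Mechanics}. Reidel, Dordrecht, 1981.

\bibitem{MW} P.~Mnev and K.~Wernli. Globalization of perturbative Chern--Simons theory on the moduli space of flat connections in the BV formalism. arXiv:2510.18653, 2025.

\bibitem{Pol} J.~Polchinski. Renormalization and effective Lagrangians. \emph{Nuclear Phys. B} 231 (1984), 269--295.

\end{thebibliography}

\end{document}
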